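\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\TK}{\mathcal{T}_K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Menger curvature and rectifiability by random subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Hahlomaa's theorem that a metric space is rectifiable if its squared Menger curvature is integrable with respect to one-dimensional Hausdorff measure. The proof repeatedly splits the edges of a polygon at random points.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space. We write $d(Z)$ for the diameter of a set $Z$, $B(x,r)$ for a closed ball and $\Hm$ for one-dimensional Hausdorff measure. Any three points $x,y,z\in X$ span a triangle that can be drawn in the Euclidean plane. Their \emph{Menger curvature} $c(x,y,z)$ is the inverse of its circumradius, or $0$ if it is degenerate. Put
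\[ c^2(X)=\int_X\int_X\int_X c(x,y,z)^2\,d\Hm x\,d\Hm y\,d\Hm z . \]
The space $X$ is \emph{rectifiable} if $\Hm$-almost all of it is covered by a Lipschitz image of a subset of $\R$. Allowing countably many images gives the same notion: cut the domains into bounded pieces, rescale them so that the maps are $1$-Lipschitz, and translate them far apart.

Our purpose is to give a short proof of the following result.

\begin{theorem}[Hahlomaa \cite{H08}]
\label{thm1}
Every metric space $X$ with $c^2(X)<\infty$ is rectifiable.
\end{theorem}

For sets of finite length in $\R^n$ the theorem is due to David (unpublished) and L\'eger \cite{L}, and Tolsa \cite{T} found another proof in the plane. It is an ingredient of David's solution \cite{D} of Vitushkin's conjecture. Ahlfors-regular metric spaces are treated in \cite{H07,S,FV}. The only earlier proof of Theorem~\ref{thm1} known to us is that of \cite{H08}, which develops David's argument. It runs polygons through nets of carefully selected points. From one scale to the next the vertices are moved, added and deleted, and much of the work lies in keeping their local orderings compatible.

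We keep the reduction to a quantitative statement used in \cite{L,H08}. We also keep David's and Hahlomaa's plan of choosing vertices by averaging and stopping where the density is low. Paying for a new vertex with the excess in the triangle inequality goes back to Jones \cite{J}, and stopping where the slope is large is familiar from \cite{DS,L}. What changes is the construction. Its only operation is to split an edge at a random point near its middle, so no nets are needed and no vertex is ever moved or deleted. A single first-moment estimate then controls both the length of the polygons and the mass that they miss. The only result of geometric measure theory that we quote is the upper density theorem \cite[2.10.19(5)]{F}: if $\Hm(X)<\infty$, then
\begin{equation}
\label{density}
\limsup_{r\to0}\frac{\Hm(B(x,r))}{2r}\le1\quad\text{for $\Hm$-almost every $x\in X$.}
\end{equation}

If a triple has sides $a\le b\le D$, its \emph{excess} is $\partial=a+b-D$. Thus $\partial\le a$, and $\partial(x,y,z)$ is the least value of $d(x,y)+d(y,z)-d(x,z)$ over the orderings of the triple. For $a>0$, Heron's formula gives
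\begin{equation}
\label{heron}
c^2=\frac{(a+b+D)(D+a-b)(D+b-a)\,\partial}{a^2b^2D^2}\ge\frac{2\partial}{ab^2}\ge\frac{2\partial}{D^3}.
\end{equation}
For $1<K\le\infty$ let $\TK$ be the set of triples with $a>0$ and $D/a<K$. For a Borel set $Z$ and a Borel measure $\mu$ put
\[ \beta_K(Z,\mu)=\int_{Z^3\cap\TK}\frac{\partial}{D^3}\,d\mu^3,\qquad \beta_K(Z)=\beta_K(Z,\Hm),\qquad \beta(Z)=\beta_\infty(Z). \]
Like $c^2(X)$, these are read as iterated integrals. The integrands, extended by zero, are lower semicontinuous, and by Fatou's lemma so are the inner integrals.

Sections 2--4 prove the following proposition. By \eqref{heron} and a rescaling, it contains \cite[Proposition~1.2]{H08}.

\begin{proposition}
\label{prop}
Given $A\ge1$ and $\tau>0$, there are $K<\infty$ and $\varepsilon>0$ with the following property. Let $\mu$ be a Borel probability measure on a separable metric space $X$ with $d(X)=1$, and suppose that
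\begin{itemize}
\item[\rm(i)] $\mu(B(x,r))\le Ar$ for all $x\in X$ and $r>0$,
\item[\rm(ii)] $\beta_K(X,\mu)\le\varepsilon$.
\end{itemize}
Then some closed set $F\subset X$ with $\mu(X\setminus F)\le\tau$ is a $1$-Lipschitz image of a subset of $[0,1+\tau]$.
\end{proposition}

We need a classical fact of Menger \cite{Me}, and include a proof for completeness.

\begin{lemma}
\label{menger}
A metric space $Z$ with at least five points, all of whose triples have excess zero, is isometric to a subset of $\R$.
\end{lemma}

\begin{proof}
An isometric embedding in $\R$ is determined by its values at two points, so we may assume that $Z$ is finite. Choose $a,b$ with $d(a,b)=d(Z)=L$ and put $h=d(a,\cdot)$. Then $d(b,\cdot)=L-h$. Suppose that $d(x,y)\ne|h(x)-h(y)|$. Then $x,y\notin\{a,b\}$, and the triples $(a,x,y)$ and $(b,x,y)$ give $d(x,y)=h(x)+h(y)=2L-h(x)-h(y)$, so $d(x,y)=L$. Hence $h$ preserves all distances smaller than $L$. For a fifth point $z$ we get
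\[ L=d(x,z)+d(z,y)=|h(x)-h(z)|+|h(z)-h(y)|=\max\{|h(x)-h(y)|,\,|2h(z)-L|\}. \]
This is impossible, since $h(x),h(y),h(z)\in(0,L)$. So $h$ is an isometric embedding.
\end{proof}

\begin{lemma}
\label{sigma}
If $\beta(X)<\infty$, then $\Hm$ is $\sigma$-finite on $X$.
\end{lemma}

\begin{proof}
Suppose that $X$ is not separable. Then it has an uncountable bounded subset $Y$ whose mutual distances are bounded away from zero. Uncountable subsets of $Y$ have infinite measure, so an integrable function vanishes at all but countably many points of $Y$. Let $J(y,z)$ and $J(z)$ be the results of the first and second integrations in $\beta(X)$. We can choose distinct $y_1,y_2,\dotsc\in Y$ inductively so that
\[ J(y_n)=0,\qquad J(y_n,y_i)=0\ \ (i<n),\qquad \partial(y_n,y_j,y_i)=0\ \ (i<j<n), \]
because each step excludes only countably many points. By Lemma~\ref{menger} this infinite, bounded, uniformly separated set embeds isometrically in $\R$, which is absurd.

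So $X$ is separable. Let $Z$ be the closed set of points all of whose neighbourhoods have infinite measure. Countably many balls of finite measure cover $X\setminus Z$. If a triple in $Z$ had positive excess, then $\partial/D^3$ would be bounded away from zero on a product of three balls of infinite measure, giving $\beta(X)=\infty$. So, by Lemma~\ref{menger}, $Z$ is finite or isometric to a subset of $\R$.
\end{proof}

In view of \eqref{heron}, Theorem~\ref{thm1} is a consequence of the next statement, which also covers the stronger forms of it given in \cite{H08}.

\begin{theorem}
\label{thm2}
There is an absolute constant $K<\infty$ such that $X$ is rectifiable whenever $\Hm$ is $\sigma$-finite on $X$ and $\beta_K(X)<\infty$. In particular, every metric space with $\beta(X)<\infty$ is rectifiable.
\end{theorem}

\begin{proof}[Proof, assuming Proposition~\ref{prop}]
The second assertion follows from the first and Lemma~\ref{sigma}. For the first, take $K$ and $\varepsilon$ from the proposition with $A=12$ and $\tau=1/2$. We may assume that $\Hm(X)<\infty$, so that $X$ is separable. Among the Borel sets that are countable unions of Lipschitz images of subsets of $\R$, choose one of largest measure, say $R$. Suppose that $\Hm(X\setminus R)>0$.

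By \eqref{density} there are $r_0>0$ and a Borel set $Y\subset X\setminus R$ of measure $m>0$ such that $\Hm(B(x,r))\le3r$ for $x\in Y$ and $r<r_0$. For $0<t<r_0$, the definition of $\Hm$ gives a partition of $Y$ into countably many Borel sets $Z_i$ with $d(Z_i)\le t$ and $\sum_i d(Z_i)\le2m$. Only triples with $D\le t$ contribute to $\sum_i\beta_K(Z_i)$, so this sum is less than $\varepsilon m/32$ when $t$ is small. Hence one of the pieces, call it $Z$, satisfies
\[ \Hm(Z)>d(Z)/4+16\beta_K(Z)/\varepsilon . \]
In particular $d(Z)>0$. The bound $\Hm(Z\cap B(x,r))\le3r$ holds for $x\in Z$ and $r\le d(Z)$, and hence for all $r$.

Give $Z$ the metric $d/d(Z)$ and the measure $\mu=\Hm/\Hm(Z)$, where $\Hm$ still refers to $d$. Then (i) holds with $A=12$, and the integral in (ii) equals $d(Z)^2\Hm(Z)^{-3}\beta_K(Z)\le\varepsilon$. The proposition gives a Lipschitz image $F\subset Z$ that is Borel and has positive measure. The set $R\cup F$ contradicts the choice of $R$.
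\end{proof}

\section{Preliminaries for the proof of Proposition~\ref{prop}}

Fix an integer $N\ge4(A+1)$, large in terms of $A$ and $\tau$, and set
\[ \lambda=N^{-3},\qquad K=5\lambda^{-2}. \]
The number $\varepsilon$ will be small in terms of $N$ alone. Let $X$ and $\mu$ be as in the proposition.

A \emph{polygon} is a finite sequence $\Gamma=(v_0,\dots,v_n)$ of points of $X$. Its \emph{edges} are the pairs $e=(v_{i-1},v_i)$, of length $|e|=d(v_{i-1},v_i)$. We write
\[ l(\Gamma)=\sum_e|e|,\qquad \Delta(\Gamma)=l(\Gamma)-d(v_0,v_n). \]
Call $\Gamma$ \emph{straight} if $d(v_i,v_j)\ge\lambda$ for $i\ne j$ and $\Delta(\Gamma)\le\lambda^5$. Deleting a vertex never increases $\Delta$, so it preserves straightness. Keeping just three vertices of a straight polygon, we find that
\begin{equation}
\label{order}
d(v_i,v_k)>\max\{d(v_i,v_j),d(v_j,v_k)\}\quad\text{for } i<j<k.
\end{equation}
In particular, its endpoints are the only pair of vertices at maximal distance.

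Let $z_1,\dots,z_N$ be independent random points with law $\mu$, and put $V_0=\{z_1,\dots,z_N\}$. Let $\Omega$ be the event that they can be arranged into a straight polygon. Let $S$ be the set of $x\in X$ for which some point of $V_0$ nearest to $x$ belongs to a pair $a,b\in V_0$ with $d(a,b)=d(V_0)$.

\begin{lemma}
\label{start}
If $\varepsilon$ is small enough, then $\PP(\Omega)\ge3/4$ and $\EE\,\mu(S)\le(A+5)/N$.
\end{lemma}

\begin{proof}
The metrics on $N+1$ labelled points with all distances in $[\lambda,1]$ form a compact set. If all excesses vanish, Lemma~\ref{menger} gives an arrangement with $\Delta=0$. By compactness there is $\kappa=\kappa(N)>0$ such that a straight arrangement exists whenever all excesses are at most $\kappa$.

Take one more independent point $z_0$ with law $\mu$, and let $\Omega'\subset\Omega$ be the event that $z_0,\dots,z_N$ have a straight arrangement. If $\Omega'$ fails, then two of these points are within distance $\lambda$, or three of them form a triple in $\TK$ with $\partial>\kappa$. Since $D\le1$, conditions (i) and (ii) give
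\[ 1-\PP(\Omega')\le N^2A\lambda+N^3\varepsilon/\kappa\le(A+1)/N\le1/4, \]
provided that $\varepsilon\le\kappa N^{-4}$.

Call an index $i$ \emph{outer} if $z_i$ belongs to the set $S$ formed from the other $N$ points. On $\Omega'$, by \eqref{order}, this can happen only for the first two and the last two vertices. By symmetry,
\[ \EE\,\mu(S)=\PP(0\text{ is outer})\le1-\PP(\Omega')+4/(N+1)\le(A+5)/N. \qedhere \]
\end{proof}

\section{Construction and length of the polygons}

On $\Omega$, let $\Gamma_0$ be the first straight arrangement of $z_1,\dots,z_N$ in a fixed list of the permutations. Let $h(x)$ be the distance from $x$ to the first vertex of $\Gamma_0$. For an edge $e=(a,b)$ put
\[ M(e)=B\bigl(a,(1-\lambda)|e|\bigr)\cap B\bigl(b,(1-\lambda)|e|\bigr),\qquad s(e)=|e|-\bigl(h(b)-h(a)\bigr)\ge0. \]
We call $M(e)$ the \emph{middle} of $e$; it is a shrunken form of Besicovitch's circle pair (see \cite{Ma}). We say that $e$ is
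\begin{itemize}
\item \emph{steep} if $s(e)>\lambda^3|e|$,
\item \emph{light} if it is not steep and $\mu(M(e))<\lambda|e|$,
\item \emph{active} otherwise.
\end{itemize}

Let $r_k=(1-\lambda)^k$. At step $k\ge1$ we obtain $\Gamma_k$ from $\Gamma_{k-1}$ by the following rule. \emph{For each active edge $e=(a,b)$ with $|e|>r_k$, independently, draw a point $z$ with law $\mu|_{M(e)}/\mu(M(e))$ and replace $e$ by $(a,z)$ and $(z,b)$.} Let $V_k$ be the vertex set of $\Gamma_k$. Outside $\Omega$ we draw no further points and put $V_k=V_0$. The construction is measurable, since $\mu(M(e))$ is a Borel function of $(a,b)$ by Fubini's theorem.

The distances from a point of $M(e)$ to $a$ and to $b$ lie between $\lambda|e|$ and $(1-\lambda)|e|$. So, by induction,
\begin{equation}
\label{sizes}
|e|\ge\lambda r_k\ \text{ for every edge of $\Gamma_k$},\qquad |e|\le r_k\ \text{ for every active edge of $\Gamma_k$}.
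\end{equation}
If $e$ is active and $x\in M(e)$, then $h(x)\ge h(b)-(1-\lambda)|e|>h(a)$, and likewise $h(x)<h(b)$. By \eqref{order}, $h$ increases along $\Gamma_0$, and therefore it increases along every $\Gamma_k$. It follows that \emph{the active edges of $\Gamma_k$ have pairwise disjoint middles}. This yields our basic estimate.

\begin{lemma}
\label{pairs}
For every $k$ and every symmetric Borel function $\varphi\ge0$ on $X^2$,
\[ \EE\sum_{\{y,z\}\subset V_k}\varphi(y,z)\le\Bigl(\frac{2}{\lambda^2r_k}\Bigr)^2\int\varphi\,d\mu^2, \]
where the sum is over pairs of distinct points.
\end{lemma}

\begin{proof}
Draw the points of $V_k$ one at a time, continuing the sequence $z_1,\dots,z_N$ step by step, and from left to right within each step. Given the earlier draws, $z_i$ has a density $p_i$ with respect to $\mu$. If step $k$ ends before an $i$th draw, put $p_i=0$ and omit the terms containing $z_i$ below. The first $N$ densities equal $1$. Those of step $j$ live on disjoint sets and are bounded by $1/(\lambda r_j)$. So, at every point and for every outcome,
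\[ \sum_ip_i\le N+\sum_{j=1}^k\frac1{\lambda r_j}\le\frac2{\lambda^2r_k}=:T . \]
Conditioning twice, we get
\[ \EE\sum_{i<j}\varphi(z_i,z_j)=\EE\sum_{i<j}\int\varphi(z_i,y)p_j(y)\,d\mu y\le T\,\EE\sum_i\int\varphi(z_i,y)\,d\mu y\le T^2\int\varphi\,d\mu^2. \qedhere \]
\end{proof}

Let $g_k(x,y,z)=\partial(x,y,z)/r_k$ if all three sides of the triple lie in $[\lambda r_k/2,\,2r_k/\lambda]$, and let $g_k=0$ otherwise. Put
\[ G(x)=\sum_{k\ge1}\ \sum_{\{y,z\}\subset V_k}g_k(x,y,z). \]
Let $I=\sup_kl(\Gamma_k)-l(\Gamma_0)$ be the total increase in length, with $I=0$ outside $\Omega$.

\begin{lemma}
\label{mean}
We have $\EE\int G\,d\mu\le32\lambda^{-8}\varepsilon$ and $\EE\,I\le\lambda^{-1}\EE\int G\,d\mu$.
\end{lemma}

\begin{proof}
A triple with $g_k\ne0$ lies in $\TK$ and has $r_k\ge\lambda D/2$. The sum of $r_k^{-3}$ over such $k$ is at most $8\lambda^{-4}D^{-3}$. So Lemma~\ref{pairs}, applied to $\varphi=\int g_k(x,\cdot,\cdot)\,d\mu x$, gives
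\[ \EE\int G\,d\mu\le4\lambda^{-4}\int\sum_kr_k^{-2}g_k\,d\mu^3\le32\lambda^{-8}\beta_K(X,\mu). \]

An edge $e=(a,b)$ that is split at step $k$ has $r_k<|e|\le r_{k-1}\le2r_k$. For $x\in M(e)$ it is the longest side of the triple $(x,a,b)$, so inserting $x$ adds $\partial(x,a,b)=r_kg_k(x,a,b)$ to the length. The density of the inserted point is at most $1/(\lambda r_k)$. Hence, given $\Gamma_{k-1}$, the expected increase at step $k$ is at most
\[ \lambda^{-1}\sum_{\{y,z\}\subset V_{k-1}}\int g_k(x,y,z)\,d\mu x . \]
Take expectations and sum over $k$.
\end{proof}

Now require also that $\varepsilon\le\lambda^{14}/256$. By Lemmas~\ref{start} and \ref{mean} and Markov's inequality, each of the events
\[ \Omega,\qquad \Bigl\{I+\int G\,d\mu\le\lambda^5\Bigr\},\qquad \{\mu(S)\le4(A+5)/N\} \]
has probability at least $3/4$. Fix an outcome that belongs to all three. Since the endpoints of the polygons do not change, we have
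\begin{equation}
\label{length}
\Delta(\Gamma_k)\le2\lambda^5\quad\text{and}\quad l(\Gamma_k)\le1+2\lambda^5\le1+\tau\quad\text{for all $k$.}
\end{equation}

Let $F$ be the closure of $V=\bigcup_kV_k$ in $X$. For $v\in V$, the length of the part of $\Gamma_k$ that precedes $v$ increases with $k$ to a limit $\sigma(v)\in[0,1+\tau]$, and $d(u,v)\le|\sigma(u)-\sigma(v)|$ for $u,v\in V$. For $x\in F\setminus V$, choose $v_n\in V$ with $v_n\to x$ such that $\sigma(v_n)$ converges, and call the limit $\sigma(x)$. The inequality then holds on all of $F$. Thus $\sigma$ is injective, and its inverse is a $1$-Lipschitz map from a subset of $[0,1+\tau]$ onto $F$.

\section{The measure of $X\setminus F$}

Steep and light edges are never split, so any finitely many of those that occur in the construction belong to a single $\Gamma_k$. The sum of $s(e)$ over the edges of $\Gamma_k$ telescopes to $\Delta(\Gamma_k)$. So \eqref{length} gives
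\[ \sum_{e\text{ steep}}|e|\le2\lambda^2,\qquad\sum_{e\text{ light}}|e|\le2 . \]
Let $W$ be the union of the following sets: for each steep edge $e$, the balls of radius $2|e|/\lambda$ about its two endpoints; for each light edge $e$, its middle and the balls of radius $2\lambda|e|$ about its two endpoints. By (i),
\begin{equation}
\label{W}
\mu(W)\le\frac{4A}{\lambda}\cdot2\lambda^2+(1+4A)\lambda\cdot2\le18A\lambda .
\end{equation}

Apart from the points of $S$ and $W$, every point that the construction misses forms a triangle of large excess with two vertices.

\begin{lemma}
\label{missed}
If $x\in X\setminus(F\cup S\cup W)$, then $G(x)\ge\lambda/2$.
\end{lemma}

\begin{proof}
Since $x\notin F$, there is a least $k$ with $d(x,V_k)>r_k$, and $k\ge1$ because $d(X)=r_0$. Let $v$ be a point of $V_k$ nearest to $x$, and write
\[ r=r_k,\qquad \rho=d(x,v),\qquad t=\lambda r/2 . \]
Then $r<\rho\le r_{k-1}\le2r$. As $x\notin S$, the vertex $v$ is not an endpoint of $\Gamma_k$. Let $u$ be the vertex before it and $w$ the vertex after it.

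Let $y\in\{u,w\}$, and let $e$ be the edge between $v$ and $y$. By \eqref{sizes} we have $\rho\le2|e|/\lambda$, so $e$ is not steep, since $x\notin W$. Moreover,
\[ \rho>2\lambda|e|\quad\text{and}\quad x\notin M(e). \]
If $e$ is light this holds because $x\notin W$, and if $e$ is active it holds because $|e|\le r<\rho$. The first statement and \eqref{sizes} give $2t\le|e|\le r/\lambda$. Since $d(x,y)\ge\rho$, the second gives $d(x,y)>(1-\lambda)|e|$. Therefore
\begin{equation}
\label{two}
\begin{split}
d(y,x)+d(x,v)-d(y,v)&>\rho-\lambda|e|>\rho/2>t,\\
d(x,y)+d(y,v)-d(x,v)&\ge|e|>t.
\end{split}
\end{equation}
As neither edge at $v$ is steep, we also have
\begin{equation}
\label{uw}
d(u,w)\ge h(w)-h(u)\ge(1-\lambda^3)\bigl(d(u,v)+d(v,w)\bigr)\ge d(u,v)+d(v,w)-t .
\end{equation}

We claim that one of the triples $(x,u,v)$, $(x,v,w)$, $(x,u,w)$ has excess at least $t$. Suppose that the first two do not. By \eqref{two}, their excess is attained with $v$ in the middle, so $d(x,y)>d(x,v)+d(v,y)-t$ for $y=u,w$. Together with \eqref{uw}, this shows that
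\[ d(p,v)+d(v,q)-t\le d(p,q)\le d(p,v)+d(v,q)\quad\text{for distinct } p,q\in\{x,u,w\}. \]
Consequently
\[ \partial(x,u,w)\ge2\min\{d(x,v),d(u,v),d(w,v)\}-2t\ge2t, \]
which proves the claim.

The sides of the triple given by the claim are at least its excess, hence at least $\lambda r/2$. They are at most $2r/\lambda$, because $x,u,w\in B(v,r/\lambda)$. So $g_k\ge t/r=\lambda/2$ on this triple.
\end{proof}

By Lemma~\ref{missed}, \eqref{W} and the choice of the outcome,
\[ \mu(X\setminus F)\le\mu(S)+\mu(W)+\frac2\lambda\int G\,d\mu\le\frac{4(A+5)}N+18A\lambda+2\lambda^4 . \]
This is at most $\tau$ when $N$ is large. Proposition~\ref{prop} is proved, and with it Theorems~\ref{thm2} and~\ref{thm1}.

\end{document}
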